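# The last stable orbits of the Lorentz gas in a weak magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how weak a magnetic field can be and still stabilize a periodic orbit of the square-lattice Lorentz gas. For lattice period 2 and disk radius $r=1/2$, all orbits are unstable when the cyclotron radius exceeds $19/2$. This value is sharp, and the elliptic cycles end between $9.4442$ and $9.4443$. For small disks, we bound the largest cyclotron radius with an elliptic cycle from both sides in terms of gaps between sums of two squares. It lies between $r^{-1}\ln(1/r)$ and $r^{-2}$ in order of magnitude, so stable islands survive at cyclotron radii arbitrarily large compared with the mean free path.

## I. Introduction

Magnetotransport in antidot lattices is shaped by the regular part of the classical phase space, which consists of collision-free cyclotron orbits and islands around stable cycles [1,2]. The simplest model, a square lattice of hard disks, has no such part at zero field. It is therefore natural to ask at what field the regular motion first appears.

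Kovács [3] extended the Bunimovich–Sinai curvature to magnetic billiards and used it to find symmetric cycles stabilized by the field. For period 2 and $r=1/2$, his examples reach cyclotron radii $s\approx1.8$. He considered stabilization unlikely in much weaker fields, where long arcs must miss many disks. He left open whether all orbits are unstable beyond some critical radius, and suggested a link with collision-free circles.

Tasnádi [4] and Gutkin [5] gave sufficient conditions for hyperbolicity of magnetic billiards, based on Wojtkowski's cone method [6]. Chernov [7] treated finite-horizon Sinai billiards under small forces. Hyperbolicity in a sufficiently weak field is in line with these works, but they do not locate the threshold. Gutkin's explicit condition for a Lorentz gas asks that $2s$ differ by more than $2r$ from every distance between disk centers. It fails in all weak fields, and for $r=1/2$ it fails whenever $s\ge1/2$. Numerical Lyapunov exponents for the model are given in Ref. [8].

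In this paper we locate the threshold. The main new step is a construction of stable cycles, with nearly grazing collisions, at the inner edge of a ring of collision-free circles. Islands near tangent trajectories are known in steep smooth potentials [9]; here the walls are hard and the focusing comes from the field. We also prove a converse: an elliptic cycle forces such a ring to exist for somewhat smaller disks. Together these results determine the threshold for the parameters of Ref. [3] and reduce its small-disk behaviour to a classical problem of number theory.

## II. The model and its critical radii

Disks of radius $r<1$ are centered on a square lattice of period 2. The particle moves counterclockwise on circles of radius $s>r$ and is reflected specularly. A cycle is an orbit that is periodic up to a lattice translation. Orbits with exactly tangential collisions have no stability matrix and are left out.

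We consider three radii:

- $s_c(r)$ is the least value above which every orbit has a positive Lyapunov exponent. This is the quantity asked for in Ref. [3].
- $s_e(r)$ is the supremum of the values of $s$ with an elliptic cycle.
- $s_f(r)$ is the supremum of the radii of circles that touch no disk and are centered on a disk center or a cell center.

Clearly $s_e,s_f\le s_c$. We prove the following.

**(A)** For $r=1/2$,
$$s_c=\tfrac{19}{2},\qquad 9.4442<s_e\le4\sqrt5+\tfrac12=9.44427\ldots$$

**(B)** For all sufficiently small $r$,
$$s_f(r)-2\le s_e(r)\le s_f(r/7)+2 .$$

**(C)** As $r\to0$,
$$\left(\tfrac12-o(1)\right)\frac{\ln(1/r)}{r}\le s_e(r)\le s_c(r)\le\frac{4+2r}{r^2},$$
and the last inequality holds for every $r<1$. Moreover, let $N<N'$ run over consecutive odd sums of two squares, and let $0<a\le1/4$. Then
$$s_e(r)=O\big(r^{-1/(1-2a)}\big)\iff N'-N=O(N^a),$$
$$s_e(r)=o(r^{-2})\iff N'-N=o(N^{1/4}).$$

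The lower bounds on $s_e$ are realized by nonlinearly stable cycles, so the corresponding islands have positive measure.

## III. Orbit stability and resonant arcs

### A. Collisions

We use complex coordinates and write $z\cdot w=\operatorname{Re}\bar zw$. As in Ref. [3], an orbit is described by the centers of its arcs. Let it hit the disk centered at $O$ in the point $P=O+rn$, and let $C,C'$ be the arc centers before and after. The reflection law is
$$P-C=sne^{i\gamma},\qquad P-C'=sne^{-i\gamma},\qquad0<\gamma<\pi .\tag{1}$$
Equivalently, $|P-C|=|P-C'|=s$ and $C'-C$ is a positive multiple of $in$. Its length is $2s\sin\gamma$.

Both centers have the same distance $\rho$ from $O$, and the segment $OP$ subtends the same angle $\epsilon$ at both:
$$\rho^2=(s-r)^2+2sr(1-\cos\gamma),\qquad\rho\sin\epsilon=r\sin\gamma,\qquad\rho\cos\epsilon=s-r\cos\gamma .\tag{2}$$
In particular, $\sin\epsilon\le r/s$.

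### B. The sign rule

Let $J$ be the transverse Jacobi coordinate and $\tau=t/s$. By Ref. [3], a flight through the angle $\alpha$ acts on $(J,dJ/d\tau)$ by $F(\alpha)$, and a collision acts by $-K(\Delta)$, where
$$F(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix},\quad K(\Delta)=\begin{pmatrix}1&0\\ \Delta&1\end{pmatrix},\quad\Delta=\frac{2(s-r\cos\gamma)}{r\sin\gamma}=2\cot\epsilon .$$
Give half of each jump $\Delta$ to each adjacent arc. An arc with end values $\epsilon,\epsilon'$ then has the matrix
$$M=K(\cot\epsilon')F(\alpha)K(\cot\epsilon)=\begin{pmatrix}\dfrac{\sin(\alpha+\epsilon)}{\sin\epsilon}&\sin\alpha\\[2ex]\dfrac{\sin\psi}{\sin\epsilon\sin\epsilon'}&\dfrac{\sin(\alpha+\epsilon')}{\sin\epsilon'}\end{pmatrix},\tag{3}$$
where $\psi=\alpha+\epsilon+\epsilon'$. Geometrically, $\psi$ is the angle from the first disk center to the second, seen from the arc center. It equals $2\pi$ for an arc returning to the same disk and is smaller otherwise.

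We call an arc *resonant* if $\alpha\le\pi\le\psi$. For any other arc, $M$ or $-M$ has nonnegative entries. Since $\det M=1$, the product of its diagonal entries is at least $1+\sin\alpha\sin\psi$. Hence any sequence of nonresonant arcs satisfies
$$|\operatorname{tr}M_k\cdots M_1|\ge2\prod_j(1+\sin\alpha_j\sin\psi_j)^{1/2}\ge2 .\tag{4}$$

Thus every elliptic cycle contains a resonant arc. Furthermore, all orbits are uniformly unstable if there are no collision-free circles and $\sin\alpha\sin\psi$ has a positive lower bound on all free arcs. This is Gutkin's criterion [5], written for disks.

Suppose a resonant arc with center $C$ joins disks centered at $O_1,O_2$. Put $c=(O_1+O_2)/2$ and $R=|O_1-c|$. The circle meets the two disks in angular intervals of half-widths $\epsilon,\epsilon'$, and $|\psi-\pi|\le\epsilon+\epsilon'$. So it has a diameter with one end in each disk, and therefore
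$$|C-c|\le r,\qquad|s-R|\le r .\tag{5}$$
Also, $\psi\ge\pi$ means that $C$ lies in the closed half-plane $\Pi$ bounded by the line $O_1O_2$ on the side of the arc.

### C. Blocking by a column of disks

A free arc cannot contain the direction from $C$ to a disk center $z$ with $\big||z-C|-s\big|<r$. Following the idea of Bambah and Chowla [10], we look for such centers near an axis direction, say $+x$.

Take the column at horizontal distance $d$ from $C$, where $s-r-2<d\le s-r$. The circle cuts a disk of this column if the ordinate $y$ of its center, measured from $C$, satisfies
$$y_-<|y|<y_+,\qquad y_\pm^2=(s\pm r)^2-d^2,\qquad y_+^2-y_-^2=4sr .\tag{6}$$
Here $y_-<2\sqrt s$. If $s\ge(4+2r)/r^2$, then $sr\ge2\sqrt s+1$, which gives $y_+-y_->2$. Such disks then exist on both sides of the axis. They lie within $65^\circ$ of it, because $s>6$ and $d/(s+r)>3/7$.

Every arc of $130^\circ$ contains an axis direction together with $65^\circ$ on one side of it. So all free arcs have $\alpha<130^\circ$ and $\psi<150^\circ$. They also have $\alpha\ge(2-2r)/s$. Equation (4) now proves the upper bound on $s_c$ in (C).

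## IV. Stable cycles at the edge of a free ring

### A. The itinerary

Put the origin at a disk center or a cell center. Let $R<R'$ be consecutive distances from it to disk centers, and suppose that
$$b=R'-R-2r>0 .$$
With $\sigma=R+r$, the ring $\sigma<|z|<\sigma+b$ is free of disks. Note that $R'-R\le2$.

Choose centers $O,Q$ with $|O|=R$, $|Q|=R'$ and $\theta=\arg(Q/O)\in(0,\pi/2)$. Set
$$m=\min(\sin\theta,\cos\theta),\qquad L=mR,\qquad W=2b/m,\qquad\eta=W/R .$$
We assume that
$$r\le\tfrac12,\quad R\ge8,\quad r\le L/8,\quad bR\le L^2/32,\quad rbR^2\le L^3/16 .\tag{7}$$
We also assume the following *clearance condition*: every center on $|z|=R$ other than $\pm O$ is at least $2W$ away from the line through $\pm O$.

Consider the itinerary
$$-O\to O\to Q\to iO,$$
continued by repeated multiplication by $-i$. It closes after twelve collisions. The first arc will be almost a semicircle, and the other two will be shorter.

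*We show that for every $T\in(-2,2)$ there is a radius $s$ with $|s-\sigma|\le r\eta^2/7$ at which this cycle exists and its symmetry-reduced stability matrix has trace $T$.*

Writing $\omega=r\eta^2/2$, we will use these consequences of (7):
$$\eta\le\frac m{16},\quad W\eta\le\frac b8,\quad r\eta\le\frac b4,\quad r\le\frac R{11},\quad b\le\frac{m^2R}{32},\quad\omega\le\frac{bm}{8R}\le\frac{bm}{64}.\tag{8}$$

### B. A family of formal cycles

We first ignore all disks outside the itinerary. The unknowns are the three arc centers, taken in the convex set
$$|C_0|\le W/4,\qquad|C_1|,|C_2|\le3W/4 .$$
The long arc is to have angle $\pi-\mu$, where the parameter $\mu$ runs from $0$ to $\mu_1=1.2\,r\eta/R$.

Let $n_0,n_1,n_2$ be the unit vectors along
$$-O-\tfrac12(iC_2+C_0),\qquad O-\tfrac12(C_0+C_1),\qquad\tfrac12(C_1+C_2)-Q .$$
Put $P_0=-O+rn_0$, $P_1=O+rn_1$, $P_2=Q+rn_2$ and $P_3=-iP_0$. Define the radius and new centers by
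$$s=\frac{|P_1-P_0|}{2\cos(\mu/2)},\qquad\tilde C_0=\frac{P_0+P_1}2+i\,\frac{P_1-P_0}2\tan\frac\mu2,$$
$$2\tilde C_k\cdot P_j=|P_j|^2-s^2+|C_k|^2\qquad(k=1,2;\ j=k,k+1).\tag{9}$$

We check that this continuous map sends the convex set into itself. The normals deviate from the radial lines by angles whose sines are at most $\eta/2$ for $n_0,n_1$, and $3\eta/4$ for $n_2$. Therefore $|P_0|$, $|P_1|$ and $|P_1-P_0|/2$ lie in $[\sigma-r\eta^2/7,\sigma]$, while $|P_2|$ lies in $[\sigma+b,\sigma+b+r\eta^2/3]$. It follows that
$$|s-\sigma|\le r\eta^2/7,\qquad|\tilde C_0|\le1.2\,r\eta\le0.3\,b<W/4 .\tag{10}$$

With $e_j=P_j/|P_j|$, Eq. (9) reads
$$\tilde C_1\cdot e_j=(|P_j|-s)-\frac{(|P_j|-s)^2}{2|P_j|}+\frac{|C_1|^2}{2|P_j|}.\tag{11}$$
The first term is within $\omega<0.012b$ of $0$ for $j=1$, and of $b$ for $j=2$. By (8), the other two have moduli below $0.009b$ and $0.036b$, and they have opposite signs. Thus
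$$|\tilde C_1\cdot e_1|\le b/20,\qquad|\tilde C_1\cdot e_2-b|\le b/20 .$$

The angle $\theta'$ from $e_1$ to $e_2$ differs from $\theta$ by less than $m/100$. For any vector $C$,
$$C\cdot ie_1=\frac{C\cdot e_2-\cos\theta'\,C\cdot e_1}{\sin\theta'},\qquad C\cdot ie_2=\frac{\cos\theta'\,C\cdot e_2-C\cdot e_1}{\sin\theta'}.\tag{12}$$
Hence
$$\tilde C_1\cdot ie_1\ge0.9\,b,\qquad|\tilde C_1|\le1.2\,b/\sin\theta\le0.6\,W .\tag{13}$$
The estimates for $\tilde C_2$ are the mirror images of these, with $P_3$ in place of $P_1$ and $\pi/2-\theta$ in place of $\theta$. So the set is mapped into itself.

Browder's theorem [11] states that, for a continuous one-parameter family of self-maps of a compact convex subset of $\mathbb R^n$, the pairs (parameter, fixed point) contain a connected set reaching both ends of the parameter interval. Let $\Gamma$ be such a set for our map.

At a point of $\Gamma$, all three arcs have radius $s$, and each jump of the center is a real multiple of the corresponding $in_j$. To obtain (1), we must check that these multiples are positive. At $P_1$, Eqs. (10) and (13) give $(C_1-C_0)\cdot ie_1\ge0.6b$. The collision at $P_3$, equivalent to that at $P_0$, is treated in the same way.

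For $P_2$, insert (13) into (11) and use (8) together with $m^2\le\sqrt2\sin^2\theta\cos\theta$:
$$C_1\cdot e_1\le\omega+\frac{|C_1|^2}{2R}\le0.048\,b\cos\theta .$$
Then (12) and its mirror image give
$$C_1\cdot ie_2\ge0.89\,bm,\qquad C_2\cdot ie_2\le-0.89\,bm .\tag{14}$$
Since $n_2$ is close to $-e_2$, this jump also has the correct sign. Every point of $\Gamma$ therefore satisfies the reflection law, with no tangential collision.

### C. The trace

The symmetry-reduced stability matrix is conjugate to $-M_2M_1M_0$, where $M_0$ belongs to the long arc. The short arcs have $\alpha<\pi/2+0.1$, and all $\epsilon$ are below $0.1$. So $M_1$ and $M_2$ have positive entries.

At both ends of the long arc we have $\cos\gamma>0$, $2s\sin\gamma\le W$ and $\rho\ge0.99R$. By (2), its end values satisfy $\epsilon_0+\epsilon_1<\mu_1$. Equation (3) now shows that $M_0$ has nonpositive entries at $\mu=0$ and positive entries at $\mu=\mu_1$. By (4), the trace is at least $2$ at one end of $\Gamma$ and at most $-2$ at the other. Since $\Gamma$ is connected, the trace takes every value $T\in(-2,2)$.

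We need one more property of these elliptic solutions. Give three quarters of each of the two end jumps to the long arc, and one quarter to its neighbours. This does not change the trace. In (3), it replaces $\epsilon_0,\epsilon_1$ by numbers at most $0.7\epsilon_0,0.7\epsilon_1$ for the long arc, and at most doubles them for the short arcs.

If $\mu>0.7(\epsilon_0+\epsilon_1)$, all three matrices are then positive, so $|T|\ge2$. Hence the long arc of an elliptic solution satisfies
$$\psi-\pi=\epsilon_0+\epsilon_1-\mu\ge0.3(\epsilon_0+\epsilon_1).\tag{15}$$

### D. Absence of pruning

We now show that an elliptic solution touches no disk outside its itinerary. The disks are at least 1 apart, so an arc meets no other disk within unit length of its ends.

Along the first short arc, $|z|$ grows with arc length at the rate $C_1\cdot ie/s$, where $e=z/|z|$. As a function of the polar angle, $C_1\cdot ie$ is a sinusoid. By (13) and (14), it is at least $0.89bm$ at both ends of an interval shorter than $\pi$, and hence throughout. The rate thus exceeds $0.8bm/R>\omega$. The ends lie within $\omega$ of the two edges of the ring, so beyond unit length from its ends the arc is strictly inside the ring. The second short arc is handled in the same way.

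The long arc stays in $|z|\le s+|C_0|<\sigma+b$, so it misses the outer disks. For the inner disks, rotate the coordinates so that it runs from $R$ to $-R$ through the upper half-plane, and write $C_0=x+iy$. Let $\gamma,\epsilon,\rho$ refer to the end with larger $\gamma$, and let $\rho'$ refer to the other end.

The area of the triangle with vertices $\pm R$ and $C_0$, together with (15), gives
$$2Ry=\rho\rho'\sin(\psi-\pi)\ge0.3\,\rho'r\sin\gamma,\qquad\text{so}\qquad y\ge\tfrac17r\sin\gamma .$$
Also $\rho^2=R^2+2R|x|+|C_0|^2$. By (2), a disk center $z\ne\pm R$ with $|z|\le R$ and $\operatorname{Im}z\ge0$ therefore satisfies
$$|z-C_0|^2-(s-r)^2\le2sr(1-\cos\gamma)-(R^2-|z|^2)-2y\operatorname{Im}z .\tag{16}$$

The first term on the right is at most $0.51\,rW\sin\gamma$, which is less than 1. If $|z|<R$, then $R^2-|z|^2\ge4$. If $|z|=R$, the clearance condition gives $2y\operatorname{Im}z\ge\frac47rW\sin\gamma$. In both cases (16) is negative, so the disk lies strictly inside the cyclotron circle.

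Finally, disks with $\operatorname{Im}z<0$ lie below height $1/2$. The arc descends to that height only within unit length of its ends, so it misses them too. This proves the statement of Sec. IV A.

The return map near this cycle is analytic and area preserving. An elliptic fixed point of such a map with Diophantine rotation number is stable, without any twist assumption [12,13]. Choosing $T=2\cos2\pi\varphi$ with $\varphi$ Diophantine, we obtain a stable cycle and an island of positive measure.

## V. Critical radii of the Lorentz gas

### A. Disks of radius 1/2

The distances from a disk center to the other centers are $2\sqrt q$, with $q$ a sum of two squares. None of $21,\dots,24$ is such a sum, so $R=\sqrt{80}$ and $R'=10$ bound a free ring. It contains collision-free circles with $s$ arbitrarily close to $19/2$, whence $s_c\ge19/2$.

Choose $O=8+4i$ and $Q=6+8i$. Then
$$b=9-\sqrt{80},\qquad L=4,\qquad bR<0.499,\qquad rbR^2<2.3,\qquad W<0.25 .$$
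The other centers on the inner circle are more than 5 away from the line through $\pm O$. All assumptions of Sec. IV hold, and $r\eta^2/7<6\times10^{-5}$. Thus $s_e>9.4442$.

For the upper bounds, let $s>4\sqrt5+1/2$, so that all $\epsilon<3.1^\circ$. Call an axis direction *open* if the circle cuts no disk within $38^\circ$ of it. A resonant arc has $\alpha>173^\circ$, so it contains an open direction together with this margin. We first determine what an open direction, say $+x$, requires.

The column just beyond that of Sec. III C has a center with $|y|\le1$, at distance greater than $s-1/2$ from $C$. To miss this disk we need $(d+2)^2\ge(s+1/2)^2-1$, which gives $d\ge s-1.551$. Consequently
$$y_-^2\le1.051(2s-1),\qquad d/(s+\tfrac12)>\cos38^\circ .$$

No center in the column at distance $d$ can then satisfy (6). So $(y_-,y_+)$ lies in both $[p,p+2]$ and $[p',p'+2]$, where $p$ and $-p'$ are ordinates of centers. With the integer $k=(p+p')/2$ and $\delta=|p-p'|/2$, we have
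$$k+\delta\le y_-<y_+\le k+2-\delta .$$
Since $y_+>4$, $k$ is positive, and (6) yields $s\le2(k+1)(1-\delta)$. This forces $k\ge4$, and also $k^2\le1.051(4k+3)$. Hence $k=4$ and $s\le10(1-\delta)$.

A row of centers thus passes at distance $\delta<0.06$ from $C$. Put the origin at the center in this row that is 8 units to the left of the column. Then
$$C=8-d\pm i\delta,\qquad(s+\tfrac12)^2-36\le d^2\le(s-\tfrac12)^2-16 .\tag{17}$$
In particular, $8<d<8.62$ when $s>19/2$. We can now exclude resonant arcs.

If $s>9.6$, the centers $\pm10i$ are at distances between $9.96$ and $10.06$ from $C$, so the circle cuts both disks. Seen from $C$, they lie on opposite sides of the open direction, each less than $90^\circ$ from it. A free arc containing that direction therefore has $\psi<\pi$ and is not resonant.

If $s\le9.6$, Eq. (17) gives $|C|<0.2$. The midpoint $c$ of a resonant arc has integer coordinates, so (5) forces $c=0$ and $R>\sqrt{80}$. Hence $R\ge10$. The two end centers are within $s+1/2$ of $C$, and the parallelogram law gives
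$$(s+\tfrac12)^2\ge100+|C|^2 .$$

There are twelve centers on $|z|=10$, with angular gaps below $37^\circ$. Since $C\in\Pi$, one of them, $Z$, lies within $37^\circ$ of the inner normal of $\Pi$ and has $Z\cdot C>0$, provided $C\ne0$. Then $s-1/2<|Z-C|<s+1/2$, so the disk at $Z$ blocks the arc. If $C=0$, the same disks block it unless $s=19/2$, in which case both its ends are tangential. This proves $s_e\le4\sqrt5+1/2$.

Finally, let $s>19/2$. A collision-free circle, or an arc returning to its own disk, would have two opposite open directions. Their values of $d$ would add up to an even integer, which is impossible for $8<d<8.62$. So all free arcs join distinct disks, and we have shown that none is resonant, even if tangential ends are allowed. These arcs form a compact set modulo translations, so $\sin\alpha\sin\psi$ has a positive minimum on it. Equation (4) gives $s_c\le19/2$, which completes (A).

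### B. Rings and sums of two squares

The distances from a cell center to the disk centers are $\sqrt{2N}$, where $N$ is an odd sum of two squares. From the midpoint of a cell edge they are $\sqrt N$.

Let $S(x)$ be the largest $\sqrt{N'}$ for which consecutive such numbers satisfy $\sqrt{N'}-\sqrt N>x$. A gap among all sums of two squares lies inside a gap among the odd ones. Hence, for small $r$,
$$\sqrt2\,S(\sqrt2\,r)-r\le s_f(r)\le2S(r).\tag{18}$$

Long gaps are supplied by Richards' construction [14]. Let $U$ be the product, over primes $p\equiv3\pmod4$ with $p\le4k$, of the least power of $p$ exceeding $4k$. Then $\ln U\le(4+o(1))k$. If $4X\equiv-1\pmod U$ and $1\le j\le k$, then $4(X+j)\equiv4j-1\pmod U$. So $X+j$ contains one of these primes to an odd power and is not a sum of two squares.

For every large $Y$, there is thus a gap of length at least $(\frac14-o(1))\ln Y$ at $(1+o(1))Y$. Applying this to the distances $2\sqrt q$ gives
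$$s_f(r)\ge\left(\tfrac12-o(1)\right)r^{-1}\ln(1/r).\tag{19}$$

### C. Small disks

For the lower bound in (B), take the ring that realizes $s_f(r)=R'-r$, and put $H=R'^2-R^2$. Since $H>4rR$, Eq. (19) shows that $H\to\infty$ as $r\to0$. We check that the assumptions of Sec. IV hold once $H\ge800$.

Let $O$ be on the inner circle, at distance $t$ from the nearest of the four mirror lines through the origin. There is a lattice vector of length at most $2\sqrt2$ perpendicular to that line. Adding it to $O$, directed away from the line, increases $|O|^2$ by at most $6t+8$. Hence $H\le6t+8$ and $t\ge H/7$.

Modulo $\pi/2$, the directions of $O$ and $\bar O$ differ by $2\arcsin(t/R)$. So for any center $Q$ on the outer circle, either $Q$ or $\bar Q$ is at least half this angle away from $O$, modulo $\pi/2$. After a rotation by a multiple of $\pi/2$, it gives $L\ge t\ge H/7$. Together with $bR<H/2$ and $rR<H/4$, this yields (7) and $W\le7$.

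If $z\ne O$ is another center on the inner circle, then $2O-z$ is a center of squared modulus $R^2+2|z-O|^2$. Thus $|z-O|^2\ge H/2\ge400$, and likewise for $-O$. Every such $z\ne\pm O$ is therefore more than 14 away from the line through $\pm O$, which is the clearance condition. Section IV now gives $s_e\ge R\ge s_f-2$.

For the upper bound, we may assume $r\le0.1$ and $s\ge100$. Take a resonant arc of an elliptic cycle, and put the origin at its midpoint $c$. We claim that every center $z\in\Pi$ other than $O_1,O_2$ satisfies
$$\big||z-C|-s\big|\ge r .\tag{20}$$
Otherwise the circle would cut its disk in the sector complementary to the arc. That sector meets $\Pi$ only within the triangle $O_1CO_2$. By (5), the points of this triangle farther than $s-r$ from $C$ are within $4r$ of $O_1$ or $O_2$, where there is no other center.

The lattice is symmetric in both coordinate axes through $c$, and $\Pi$ contains a closed quadrant bounded by them. Every distance from $c$ to a disk center occurs in this quadrant. For unit vectors $e$ in it, $C\cdot e$ stays within $r/\sqrt2$ of some number $u$ with $|u|\le r$. For $|z|\ge s-1$, the distance $|z-C|$ differs from $|z|-C\cdot z/|z|$ by less than $r/1000$.

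By (20), no distance except possibly $R$ lies within $0.29r$ of $s+u$. This leaves a gap of length at least $0.29r>2r/7$. So a circle about $c$, of radius at least $s-2r$, misses all disks of radius $r/7$. If $c$ is the midpoint of a cell edge, scaling by $\sqrt2$ gives a larger such circle about a cell center. In every case $s\le s_f(r/7)+2r$, which completes (B).

The lower bound in (C) follows from (B) and (19). For the equivalences, the definition of $S$ shows that $S(x)=O(x^{-\beta})$ holds exactly when $\sqrt{N'}-\sqrt N=O(N^{-1/(2\beta)})$. This is the same as $N'-N=O(N^{1/2-1/(2\beta)})$. The corresponding statements hold with $o$ in place of $O$. Combining them with (B) and (18) completes (C).

## VI. Conclusions

For the parameters of Ref. [3], the critical cyclotron radius is exactly $19/2$. Stable cycles persist up to $s=9.4442\ldots$, more than five times the largest radius found there. The suggested link with collision-free circles holds in both directions, up to a constant factor in the disk radius.

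For small disks, the fieldless mean free path is about $2/r$. By (C), the last stable cycles have cyclotron radii exceeding it by a factor that grows at least logarithmically. Their long arcs survive because they run through arithmetically empty rings.

We have not determined the true order of $s_e(r)$. By (C), any improvement on the order $r^{-2}$ would improve the Bambah–Chowla bound $O(N^{1/4})$ for gaps between sums of two squares [10], which to our knowledge is still the best available. Conversely, every new bound on the gaps between odd sums transfers to $s_e$. The factor 7 in (B) has not been optimized, and we have not estimated the size of the islands or their effect on transport.
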